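\documentclass[showpacs,preprintnumbers,amsmath,amssymb]{revtex4}

\newcommand{\D}{{\cal D}}
\newcommand{\F}{{\cal F}}
\newcommand{\result}[2]{\par\medskip\noindent{\bf Result #1.} {\em #2}\par\medskip}

\begin{document}

\title{On the indistinguishability of vector, axial-vector and Faddeevian chiral gauge theories with self-interacting matter in all even dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the chiral constraint in Abelian gauge theories of self-interacting $p$-form matter in $2p+2$ dimensions. For a free boson in two dimensions this constraint is known to turn the vector, axial-vector and Faddeevian chiral Schwinger models into one model. We find the necessary and sufficient condition for this to happen for any $p$ and any smooth Lorentz invariant interaction of the field strengths with a positive weak-field energy. The matter Hamiltonian must be the sum of a chiral part and an even antichiral part, and the Faddeevian counterterm is the antichiral part evaluated on the gauge field. In two dimensions only free matter meets the condition. In four and six dimensions infinite families do, including those built from the Born-Infeld and M5-brane Hamiltonians. We also solve the problem for all intermediate ratios of the two chiral charges. Conversely, every Poincar\'e invariant gauged chiral form with the Faddeevian Gauss law and an ultralocal Hamiltonian is shown to be a unique vector model in a particular gauge.
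\end{abstract}

\pacs{11.10.Ef, 11.30.Rd, 11.30.Cp} \maketitle

\section{Introduction}
The chiral constraint $\pi-\phi'\approx0$ removes one chirality of a boson in $(1+1)$ dimensions. Harada \cite{KH} used it to pass from the chiral Schwinger model \cite{JR} to a gauged Floreanini-Jackiw boson \cite{FJ}. Ghosh and Mitra \cite{GM} found another gauging of that boson, in which the Gauss law is second class, as envisaged by Faddeev \cite{FAD}. Mitra \cite{PM} gave the corresponding regularization of the chiral Schwinger model. Rahaman, Yasmin and Aziz \cite{RYA} applied the method of Mitra and Rajaraman \cite{MR} to the Ghosh-Mitra model and arrived at the vector Schwinger model. In the article \cite{AR}, Rahaman then showed that the vector, axial-vector and Faddeevian chiral Schwinger models all reduce to the Ghosh-Mitra model under the chiral constraint, and left the reason for this as an open question. Other Faddeevian mass terms and their BRST formulations have been studied in \cite{AINW,AR2,GR}. These works all concern a boson without self-interaction in two dimensions.

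Chiral bosons also exist in higher dimensions, as self-dual forms \cite{HT,BK} or as duality doublets \cite{DT}. There they admit Lorentz invariant self-interactions \cite{BB,BLM,BLST,AEM,RT}. It is therefore natural to ask for which dimensions, interactions and charges the indistinguishability holds.

We answer this question for matter with Hamiltonian density $F(J_+,J_-)$, where $J_\pm$ are the two chiral currents of a set of $p$-forms in $2p+2$ dimensions. The currents couple to dynamical $(p+1)$-forms with charges $q$ and $sq$, so that $s=1,-1,0$ give the vector, axial-vector and chiral models. We prove that the constraint makes a Poincar\'e invariant model with charge ratio $s$ identical to the vector model exactly in the following cases:
\begin{center}
\begin{tabular}{cl}
$s=-1$: & $F(J_+,J_-)=F(J_+,-J_-)$,\\
$s=0$: & $F=h_+(J_+)+h_-(J_-)$,\\
$0<|s|<1$: & $F=h_+(J_+)+h_-(J_-)$ with $h_-$ quadratic.
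\end{tabular}
\end{center}
In the last two cases the counterterm is uniquely determined. The result of \cite{AR} is the case $p=0$, $F=\frac12(J_+^2+J_-^2)$, $s=0,\pm1$.

The derivation also answers the question left open in \cite{AR}. For $s=\pm1$ the chiral constraint is a gauge condition; for the free vector model in two dimensions this reading is implicit in \cite{RYA}. For $|s|<1$ it removes a physical field, and we show that for a convex Hamiltonian it respects Poincar\'e invariance only if it is a consistent truncation. The Lorentz condition for ungauged matter, its solutions in four and six dimensions, and mass generation by a $B\wedge F$ term \cite{CS} are known, and we use them as input.

The plan of the article is the following. Sec.~II defines the models and gives a test of Poincar\'e invariance. In Sec.~III we impose the constraint and obtain the classification. Sec.~IV describes the spectrum, and Sec.~V the gauge invariant reformulation. Sec.~VI contains the discussion.

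\section{The models in even dimensions}
\subsection{Matter fields}
Space has $2p+1$ dimensions. The fields take values in $V=\Lambda^p\mathbb{R}^{2p+1}\otimes\mathbb{R}^N$, with its Euclidean scalar product. Let $\varepsilon_i=dx^i\wedge$ and let $\iota_i$ be its transpose, so that $\iota_i\varepsilon_j+\varepsilon_j\iota_i=\delta_{ij}$. Let $\tau$ be the $N\times N$ unit matrix for even $p$, and the standard symplectic matrix for odd $p$, where $N$ is taken even. We define
\begin{equation}
\Gamma_i=\tau*\varepsilon_i,\quad \D=\Gamma_i\partial_i,\quad d=\varepsilon_i\partial_i,\quad \nabla\cdot=\iota_i\partial_i,\quad Q_i(v)=\tfrac12 v\cdot\Gamma_iv .
\end{equation}
Since $u\wedge dx^i\wedge v=(-1)^pv\wedge dx^i\wedge u$ for $p$-forms, $\tau^T=(-1)^p\tau$, and $\tau*$ is an isometry, we have
\begin{equation}
\Gamma_i^T=\Gamma_i,\quad \Gamma_i\Gamma_j=\iota_i\varepsilon_j,\quad \D d=0,\quad \nabla\cdot\D=0,\quad \D^2+d\,\nabla\cdot=\nabla^2. \label{ALG}
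\end{equation}
For $p=0$, $\D=\partial_x$ and $Q=\frac12v^2$.

By (\ref{ALG}), $\Gamma_j^2$ projects onto the basis forms that do not contain $dx^j$. Two basis $p$-forms use at most $2p$ of the $2p+1$ indices. Hence any two basis vectors of $V$ lie in the range of a common $\Gamma_j$. In particular these ranges span $V$, and the $\Gamma_j$ have no common null vector.

We shall use the following consequence several times:
\begin{equation}
\D\big[w(\D u_1,\dots,\D u_m)\big]=0\ \mbox{ for all test functions } u_\alpha\quad\Longrightarrow\quad w=\mbox{const}. \label{LEM}
\end{equation}
Here $w:V^m\to V$ is smooth. To see this, note that the values $\D u_\alpha(0)$ can be chosen freely. Add to $u_\alpha$ a term equal to $\frac12(x^j)^2v$ near the origin. This leaves $\D u_\alpha(0)$ unchanged, and changes $\D w$ at the origin by $\Gamma_jw_\alpha\Gamma_jv$ (no sum), where $w_\alpha$ is the Jacobian with respect to the argument $\alpha$. So $w_\alpha$ has vanishing matrix elements between any two vectors in the range of $\Gamma_j$. It therefore vanishes between any two basis vectors, which proves (\ref{LEM}).

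The matter consists of $N$ potentials $\Phi$ of degree $p$, with spatial part $\phi$ and momentum $\pi$. Their time components enforce $\nabla\cdot\pi=0$, which we solve by $\pi=\D\chi$, and $\phi$ is defined modulo the kernel of $\D$. All fields, including $\phi$ and $\chi$, are smooth and rapidly decreasing. For $p=0$ this selects the sector of vanishing chiral charges. We write $\{u,v\}=M$ when $\{u(x),\int f\cdot v\}=(Mf)(x)$. The chiral currents obey
\begin{equation}
J_\pm=\tfrac1{\sqrt2}(\pi\pm\D\phi),\qquad \{J_\pm,J_\pm\}=\pm\D,\qquad \{J_+,J_-\}=0 .
\end{equation}

By a {\em density} we mean a smooth rotation invariant function of the field values which vanishes, together with its gradient, at the origin. The matter Hamiltonian is a density $F(J_+,J_-)$ with positive definite Hessian at the origin. It is Lorentz invariant when
\begin{equation}
Q_i(F_X)-Q_i(F_Y)=Q_i(X)-Q_i(Y), \label{LOR}
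\end{equation}
where the subscripts denote the gradients of $F(X,Y)$. This is the standard equality of energy flux and momentum density \cite{BB,BLST}, and we assume it throughout. A density $h$ of a single current is called a {\em chiral Hamiltonian} if
\begin{equation}
Q_i(h'(X))=Q_i(X). \label{CH}
\end{equation}

\subsection{Chiral, vector and axial-vector models}
The gauge field ${\cal A}$ consists of $N$ forms of degree $p+1$. We denote its time component by $A_0$, and $\tau*$ of its spatial part by $A$. Both lie in $V$. The momentum of $A$ is $E$, and the magnetic field is $B=\nabla\cdot A$. For $q\neq0$ and $-1\le s\le1$ we consider
\begin{eqnarray}
{\cal L}_s&=&\pi\cdot\dot\phi+E\cdot\dot A+A_0\cdot G_s-{\cal H}_s, \label{LS}\\
G_s&=&\D E-qJ_++sqJ_-,\\
{\cal H}_s&=&\tfrac12(E^2+B^2)+F(J_+-qA,\,J_--sqA)+U(-qA). \label{HS}
\end{eqnarray}
The density $U$ is a counterterm, and we put $e=\sqrt2\,q$. The Gauss law has the brackets
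\begin{equation}
\{A,G_s\}=-\D,\quad \{J_+,G_s\}=-q\D,\quad \{J_-,G_s\}=-sq\D,\quad \{G_s,G_s\}=q^2(1-s^2)\D. \label{GG}
\end{equation}
It carries a Faddeevian anomaly for $|s|<1$. For $s=\pm1$ it is first class, and we set $U=0$ to keep gauge invariance.

For $s=1$, (\ref{HS}) replaces $\pi$ by $\pi-eA$, and $G_1=\D E-e\D\phi$. This is the phase space form of the coupling $e\,\tau_{ab}\,d\Phi^a\wedge{\cal A}^b$, which we call the vector model.

For $s=-1$, (\ref{HS}) replaces $\D\phi$ by $\D\phi-eA$, and $G_{-1}=\D E-e\pi$. This is the Stueckelberg substitution $d\Phi\to d\Phi-e{\cal A}$, which we call the axial-vector model.

For $s=0$ only $J_+$ is charged, and we have the chiral model. If $p=0$, $N=1$, $F=\frac12(J_+^2+J_-^2)$, $U(W)=\frac12W^2$ and $e=-2g$, elimination of the momenta gives
\begin{equation}
\tfrac12(\dot\phi^2-\phi'^2)+g(\dot\phi+\phi')(A_0-A_1)+\tfrac12g^2(A_0^2-2A_0A_1-3A_1^2)+\tfrac12(\dot A_1-A_0')^2 .
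\end{equation}
This is Mitra's Lagrangian \cite{PM}. For the same matter, $s=1$ and $s=-1$ are the bosonized vector and axial-vector Schwinger models of \cite{AR}, with couplings $e$ and $\tilde e=-e$.

\subsection{Physical phase space}
Let $c=\sqrt{1-s^2}$ and define
\begin{equation}
X=J_+-qA,\qquad Y=X-\frac1q\D E,\qquad Z=\frac1c\,(J_--sqA-sY), \label{XYZ}
\end{equation}
where $Z$ is present only for $|s|<1$. By (\ref{GG}), these fields commute with $G_s$, and so do $E$ and $B$. Their Dirac brackets \cite{DIR} therefore equal their Poisson brackets.

We write $X_\alpha=(X,Y,Z)$, $\eta_\alpha=(1,-1,-1)$ and $q_\alpha=(q,q,0)$. From $\{X,X\}=\D$, $\{X,\D E\}=q\D$ and $\{J_--sqA,Y\}=-s\D$ one obtains
\begin{equation}
\{X_\alpha,X_\beta\}=\eta_\alpha\delta_{\alpha\beta}\D,\qquad \{X_\alpha,E\}=-q_\alpha,\qquad \{B,E\}=\nabla\cdot\,, \label{BR}
\end{equation}
and the remaining brackets among these fields vanish. The fields also satisfy the identities
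\begin{equation}
\D E=\sum_\alpha\eta_\alpha q_\alpha X_\alpha,\qquad \nabla\cdot X_\alpha=-q_\alpha B. \label{REL}
\end{equation}

On the surface $G_s=0$ we have
\begin{equation}
qA=sJ_--Y,\qquad J_+=\frac1q\D E+sJ_-,\qquad Z=cJ_- . \label{SURF}
\end{equation}
Thus $(Y,E,J_-)$ are independent coordinates on that surface, with $Y$ and $E$ arbitrary and $J_-$ in the range of $\D$. The Hamiltonian density becomes $\frac12(E^2+B^2)+\F$, where
\begin{equation}
\F=F(X,sY)\quad(s=\pm1),\qquad \F=F(X,sY+cZ)+U\Big(Y-\frac scZ\Big)\quad(|s|<1). \label{FF}
\end{equation}
With $\F_\alpha=\partial\F/\partial X_\alpha$, the equations of motion are
\begin{equation}
\dot X_\alpha=\eta_\alpha\D\F_\alpha-q_\alpha E,\qquad \dot E=\sum_\alpha q_\alpha\F_\alpha+dB. \label{EOM}
\end{equation}
Every configuration $X_\alpha=\D u_\alpha$ occurs in the phase space, with $E=q(u_1-u_2)$ and $B=0$. So (\ref{LEM}) can be applied to functions of the $X_\alpha$.

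\subsection{Poincar\'e invariance}
The anomalous models are not manifestly covariant, so we test them by the method of Dirac and Schwinger \cite{DS}. For an arbitrary density $\F(X_\alpha)$ put
\begin{equation}
H[f]=\int f\big[\tfrac12(E^2+B^2)+\F\big],\qquad P[\xi]=\int\xi^i\Big[\sum_\alpha\eta_\alpha Q_i(X_\alpha)+B\cdot\iota_iE\Big],
\end{equation}
where $f$ is an affine function and $\xi$ is a Killing vector of space. Equations (\ref{ALG}), (\ref{BR}) and (\ref{REL}) give
\begin{eqnarray}
\{X_\alpha,P[\xi]\}&=&\iota_j\varepsilon_i\partial_j(\xi^iX_\alpha)+\xi^i\varepsilon_i\iota_j\partial_jX_\alpha
=\xi^i\partial_iX_\alpha+(\partial_i\xi^j)\varepsilon_i\iota_jX_\alpha,\\
\{E,P[\xi]\}&=&\xi^i\Gamma_i\D E+d(\xi^i\iota_iE)=\xi^i\iota_i\,dE+d(\xi^i\iota_iE).
\end{eqnarray}
Both are Lie derivatives along $\xi$. So $P[\xi]$ generates translations and rotations, and all Poincar\'e brackets that contain $P$ hold automatically. As usual, we call the model Poincar\'e invariant if the energy $H[1]$ and the boosts $H[x^i]$ obey the remaining relation
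\begin{equation}
\{H[f_1],H[f_2]\}=P[\zeta],\qquad \zeta^i=f_1\partial_if_2-f_2\partial_if_1. \label{DSC}
\end{equation}

The terms containing $\{X_\alpha,E\}$ cancel on the left side of (\ref{DSC}) by antisymmetry. The bracket $\{B,E\}$ contributes $\int\zeta^iB\cdot\iota_iE$. Each current contributes
\[
\eta_\alpha\int f_1\F_\alpha\cdot\D(f_2\F_\alpha)=\eta_\alpha\int\zeta^iQ_i(\F_\alpha).
\]
The two sides of (\ref{DSC}) therefore differ by $\int\zeta^iR_i$, where $R_i=\sum_\alpha\eta_\alpha[Q_i(\F_\alpha)-Q_i(X_\alpha)]$. If (\ref{DSC}) holds, the choice $f_1=1$, $f_2=x^i$ gives $\int R_i(\D u_\alpha)=0$ for all $u_\alpha$. Varying $u_\alpha$ and using (\ref{LEM}), we find that the gradient of $R_i$ is constant. Since $R_i$ and its gradient vanish at the origin, $R_i=0$. Hence the model is Poincar\'e invariant if and only if
\begin{equation}
\sum_\alpha\eta_\alpha Q_i(\F_\alpha)=\sum_\alpha\eta_\alpha Q_i(X_\alpha) \label{TEST}
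\end{equation}
holds identically.

For $s=\pm1$, (\ref{TEST}) is just (\ref{LOR}). For $|s|<1$ put $\Theta=sY+cZ$ and $W=Y-sZ/c$. The map $(Y,Z)\mapsto(\Theta,cW)$ is orthogonal, so
\[
Q_i(Y)+Q_i(Z)=Q_i(\Theta)+c^2Q_i(W),\qquad Q_i(\F_Y)+Q_i(\F_Z)=Q_i(F_\Theta)+c^{-2}Q_i(U').
\]
After subtracting (\ref{LOR}), the test reduces to $Q_i(U')=c^4Q_i(W)$. We have obtained the following.

\result{1}{The vector and axial-vector models are Poincar\'e invariant. A model with $|s|<1$ is Poincar\'e invariant if and only if $U/(1-s^2)$ is a chiral Hamiltonian.}

\section{Imposition of the chiral constraint}
The chiral constraint is $J_-\approx0$, that is, $\pi\approx\D\phi$. The brackets of the pair $(J_-,G_s)$ form the matrix
\begin{equation}
\Delta=\begin{pmatrix}-1&-sq\\-sq&q^2(1-s^2)\end{pmatrix}\D .
\end{equation}
The numerical factor has determinant $-q^2$ for every $s$. So the pair is always second class, and the generating functional \cite{SEN} is
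\begin{equation}
{\cal Z}_s=\int d\phi\,d\pi\,dA\,dE\;\delta(J_-)\,\delta(G_s)\,|\det q\D|\;e^{i\int(\pi\cdot\dot\phi+E\cdot\dot A-{\cal H}_s)}, \label{GEN}
\end{equation}
with the determinant taken on the range of $\D$. Restoring $A_0$ and eliminating $\pi$ and $E$, we get
\begin{equation}
{\cal L}^c_s=\dot\phi\cdot\D\phi-eA_0\cdot\D\phi+\tfrac12(\dot A-\D A_0)^2-\tfrac12B^2-F^c_s(\sqrt2\,\D\phi-qA,\,-qA), \label{LC}
\end{equation}
where
\begin{equation}
F^c_s(X,Y)=F(X,sY)+U(Y). \label{FC}
\end{equation}

The fields $X,Y,E,B$ commute with both constraints, and $Y=-qA$ on the constraint surface. The constrained model is thus described by (\ref{BR}), (\ref{REL}) and (\ref{EOM}), with the two currents $X,Y$ and with $\F=F^c_s$. Preservation of the Gauss law only fixes the multiplier, through $\D(qA_0-\partial_YF^c_s)=0$.

Following \cite{AR}, we call two constrained models indistinguishable if they give the same equations of motion for the same fields. By (\ref{EOM}) and (\ref{LEM}), this happens exactly when their densities $F^c$ are equal. Their Lagrangians and generating functionals are then equal too.

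\subsection{The constraint in the vector and axial-vector models}
For $s=\pm1$, a gauge transformation with parameter $\lambda$ acts on the coordinates of the Gauss surface by
\begin{equation}
(Y,E,J_-)\longrightarrow(Y,E,J_--sq\D\lambda).
\end{equation}
Since $J_-$ lies in the range of $\D$, each gauge orbit meets $J_-=0$ exactly once. The Faddeev-Popov determinant is $|\det\{J_-,G_s\}|=|\det q\D|$, which is the factor in (\ref{GEN}). Comparison of (\ref{FF}) with (\ref{FC}) confirms that the Hamiltonian is unchanged.

\result{2}{For $s=\pm1$ and every $F$, the chiral constraint is a complete gauge condition. The constrained model has the same physical phase space and Hamiltonian as the unconstrained one.}

\subsection{The constraint in the models with Faddeevian anomaly}
For $|s|<1$ the constraint sets the physical field $Z=cJ_-$ to zero. Let $\F(X,Y,Z)$ be any density satisfying (\ref{TEST}), and put
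\begin{equation}
w(X,Y)=\F_Z(X,Y,0).
\end{equation}
On $Z=0$, (\ref{EOM}) gives $\dot Z=-\D w$. By (\ref{LEM}), and since $w(0,0)=0$, the unconstrained evolution preserves $Z=0$ if and only if $w=0$. In that case the constraint is a consistent truncation.

Evaluating (\ref{TEST}) at $Z=0$ shows that the constrained model, whose density is $\F(X,Y,0)$, is Poincar\'e invariant if and only if
\begin{equation}
Q_i(w)=0. \label{QW}
\end{equation}
For $p>0$ the forms $Q_i$ are indefinite, so (\ref{QW}) alone does not imply $w=0$. We therefore differentiate (\ref{TEST}) with respect to $Z$ at $Z=0$. This gives
\begin{equation}
b_iw=\F_{ZZ}\,\Gamma_iw,\qquad b_i=(\Gamma_i\F_X)\cdot\partial_X-(\Gamma_i\F_Y)\cdot\partial_Y .
\end{equation}
If (\ref{QW}) holds identically, we may apply the vector field $b_i$ to it. With no sum over $i$,
\begin{equation}
0=b_iQ_i(w)=(\Gamma_iw)\cdot\F_{ZZ}\,(\Gamma_iw).
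\end{equation}
Where $\F_{ZZ}$ is positive definite this forces $\Gamma_iw=0$ for all $i$, and hence $w=0$.

\result{3}{Let an anomalous model be Poincar\'e invariant. If its constrained version is also Poincar\'e invariant, then $w$ vanishes at every point where $\F_{ZZ}(X,Y,0)$ is positive definite. If this Hessian is positive definite everywhere, the chiral constraint preserves Poincar\'e invariance if and only if it is a consistent truncation.}

\subsection{Condition for indistinguishability}
The constrained vector model has $F^c_1=F$. So the model with charge ratio $s$ is indistinguishable from it if and only if
\begin{equation}
F(X,sY)+U(Y)=F(X,Y). \label{IND}
\end{equation}
For $s=-1$ we have $U=0$, and (\ref{IND}) says that $F$ is even in $Y$.

Let $|s|<1$, and put $h_+(X)=F(X,0)$ and $h_-(Y)=F(0,Y)$. At $X=0$, (\ref{IND}) gives
\begin{equation}
U(Y)=h_-(Y)-h_-(sY). \label{UU}
\end{equation}
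It then states that $F(X,Y)-h_-(Y)$ is unchanged by $Y\to sY$. Iterating, and using $s^kY\to0$, we find
\begin{equation}
F(X,Y)=h_+(X)+h_-(Y). \label{SPLIT}
\end{equation}
Conversely, (\ref{UU}) and (\ref{SPLIT}) imply (\ref{IND}). Setting $Y=0$ or $X=0$ in (\ref{LOR}) shows that $h_+$ and $h_-$ are chiral Hamiltonians.

It remains to require that the unconstrained model be Poincar\'e invariant. For $s=0$ we have $U=h_-$, so this holds by Result 1.

Now let $0<|s|<1$ and suppose that the unconstrained model is Poincar\'e invariant. Its constrained version is the vector model, so Result 3 applies. From (\ref{FF}), (\ref{UU}) and (\ref{SPLIT}) we obtain, at $Z=0$,
\begin{equation}
w=\frac1c\big[h_-'(sY)-s\,h_-'(Y)\big],\qquad
\F_{ZZ}=c^2h_-''(sY)+\frac{s^2}{c^2}\big[h_-''(Y)-s^2h_-''(sY)\big].
\end{equation}
Let $M=h_-''(0)$, which is positive definite. Let $\rho\ge0$ be the supremum of the radii of the closed balls about the origin on which $h_-''=M$, and suppose that $\rho$ is finite. For $|Y|\le\rho$ we have $\F_{ZZ}=M$, so $\F_{ZZ}$ is positive definite on a strictly larger ball. There $w=0$, and differentiation gives
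\[
h_-''(Y)=h_-''(sY)=h_-''(s^2Y)=\dots=M .
\]
This contradicts the definition of $\rho$, so $h_-$ is quadratic. Conversely, if $h_-$ is quadratic then (\ref{UU}) gives $U=(1-s^2)h_-$, and the model is Poincar\'e invariant by Result 1. We have arrived at our main result.

\result{4}{Let $F$ be a Lorentz invariant density with positive definite Hessian at the origin, in any even dimension. There is a Poincar\'e invariant model (\ref{LS}) with charge ratio $s$ which is indistinguishable from the vector model under the chiral constraint if and only if
\begin{itemize}
\item[(i)] for $s=-1$: $F(X,Y)=F(X,-Y)$;
\item[(ii)] for $s=0$: $F=h_+(X)+h_-(Y)$;
\item[(iii)] for $0<|s|<1$: $F=h_+(X)+h_-(Y)$ with $h_-$ quadratic.
\end{itemize}
In (ii) and (iii) the counterterm is unique and equals $(1-s^2)\,h_-(-qA)$. In particular, the vector, axial-vector and Faddeevian chiral models are all indistinguishable exactly when $F$ is a sum of two chiral Hamiltonians with $h_-$ even.}

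\subsection{Solutions of the condition}
Free matter, $h_\pm(X)=\frac12X^2$, meets all three conditions in every even dimension. For it the whole interval $-1\le s\le1$ collapses to one model. For $p=0$, $N=1$ and $e=-2g$, (\ref{LC}) becomes
\begin{equation}
\dot\phi\phi'-\phi'^2+2g(A_0-A_1)\phi'-2g^2A_1^2+\tfrac12(\dot A_1-A_0')^2. \label{GMM}
\end{equation}
This is the common model of \cite{AR}. The term $2g^2A_1^2$ is printed there with the opposite sign in the Lagrangian. The sign in (\ref{GMM}) is the one that agrees with the Hamiltonian used in that article.

In two dimensions the three models coincide for no other matter. For $N=1$ it is known that a chiral Hamiltonian must be free \cite{BLM,BLST}. For any $N$, (\ref{CH}) reads $|h'|^2=|X|^2$, whence $h''h'=X$. So $h''(0)^2=1$, and positivity gives $h''(0)=1$. The trajectories of $\dot X=h'(X)$ satisfy $\ddot X=X$. Those that start near the origin tend to it as $t\to-\infty$, so they are the rays $X_0\exp t$. These rays cover $V$, and therefore $h'(X)=X$ everywhere.

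In four dimensions ($p=1$, $N=2$) and six dimensions ($p=2$, $N=1$) there are infinitely many solutions. By a rotation, combined in four dimensions with a duality rotation, $X$ can be brought to the form
\[
(a_1dx^1,\;a_2dx^2)\qquad\mbox{or}\qquad a_1\,dx^1\wedge dx^2+a_2\,dx^3\wedge dx^4 .
\]
Then $X^2=a_1^2+a_2^2$, and the only nonzero component of $Q$ is $Q_{2p+1}=\pm a_1a_2$. The gradient of a function $h$ of $X^2$ and $Q^2$ lies in the same two-plane, so (\ref{CH}) reduces to $h_{a_1}h_{a_2}=a_1a_2$. Following Russo and Townsend \cite{RT}, take any smooth even function $\sigma$ with $\sigma(0)=0$ and $\sigma''>0$, and set
\begin{equation}
h_\sigma=\min_t\big[\tfrac12a_1^2\exp(t)+\tfrac12a_2^2\exp(-t)+\sigma(t)\big]. \label{HSIG}
\end{equation}
The minimum is unique and nondegenerate. Hence $h_\sigma$ is smooth in $(a_1,a_2)$, with $h_{a_1}=a_1\exp(t)$ and $h_{a_2}=a_2\exp(-t)$, as required. It is invariant under sign changes and under the exchange of $a_1$ and $a_2$. A smooth invariant of a compact linear group is a smooth function of the generating polynomial invariants \cite{GS}, so $h_\sigma$ is a smooth function of $X^2$ and $Q^2$. It is even and nonnegative, and equals $\frac12X^2+O(X^4)$.

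The choice $\sigma=T(\cosh t-1)$ gives
\begin{equation}
h_T(X)=\sqrt{T^2+TX^2+Q(X)^2}-T .
\end{equation}
This is the Born-Infeld Hamiltonian in four dimensions, and that of the chiral two-form on a planar M5-brane in six \cite{BLST}. By Result 4, any two functions (\ref{HSIG}), taken as $h_+$ and $h_-$, give three interacting models with nonnegative energy that are indistinguishable under the constraint.

These examples also show what fails in case (iii). For $0<|s|<1$ the counterterm $U(Y)=c^2s^{-2}h_-(sY)$ is allowed by Result 1, and it gives $F^c_s=h_+(X)+s^{-2}h_-(sY)$. For $h_-=h_T$ this is a vector model in which the tension $T$ has been changed to $T/s^2$.

\section{Theoretical spectrum of the resulting model}
By (\ref{BR}), the field
\begin{equation}
C=-\frac{X+Y}{2q}
\end{equation}
obeys $\{C,C\}=0$ and $\{C,E\}=1$. On the constraint surface it equals $A-\D E/e^2$. The pair $(C,E)$ is unconstrained, and the reduced Hamiltonian of (\ref{LC}) is
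\begin{equation}
H_R=\int\Big[\tfrac12E^2+\tfrac12(\nabla\cdot C)^2+F^c_s\Big(-qC+\frac{\D E}{2q},\,-qC-\frac{\D E}{2q}\Big)\Big]. \label{HR}
\end{equation}
For free matter, and to quadratic order for all the examples (\ref{HSIG}), this is
\begin{equation}
H_R=\frac12\int\Big[E^2+\frac1{e^2}(\D E)^2+(\nabla\cdot C)^2+e^2C^2\Big],
\end{equation}
the Proca Hamiltonian of $N$ forms of degree $p+1$. Its equations of motion are
\[
\dot C=E-e^{-2}\D^2E,\qquad \dot E=-e^2C+d\,\nabla\cdot C .
\]
With (\ref{ALG}) they give
\begin{equation}
[\Box+e^2]E=0,\qquad [\Box+e^2]C=0 .
\end{equation}
There are $N\binom{2p+1}{p}$ polarizations of mass $|e|$, and no massless mode. In six dimensions there are ten. Four come from the massless three-form, three from the chiral two-form, and three from the gauge modes which the anomaly makes physical.

In case (ii) of Result 4 the unconstrained chiral model has $\F=h_+(X)+h_-(Y)+h_-(Z)$. It is therefore the vector model together with a decoupled antichiral field $Z$, and the constraint discards that field.

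When the condition of Result 4 fails, the difference can already show in the spectrum. Take $p=0$, $N=1$ and
\[
F=\frac\kappa4(X+Y)^2+\frac1{4\kappa}(X-Y)^2,\qquad \kappa>0,
\]
which is the bosonized form of a Thirring interaction. Equation (\ref{HR}) gives $m^2=\kappa e^2$ for the vector model and $m^2=e^2/\kappa$ for the axial-vector model. The constrained chiral model with Mitra's counterterm has $F_0^c=\frac12vX^2+\frac12Y^2$, where $v=\frac12(\kappa+\kappa^{-1})$. From (\ref{REL}) and (\ref{EOM}) its dispersion relation is
\begin{equation}
(\omega+vk)(\omega-k)=\tfrac12(1+v)\,e^2 .
\end{equation}
This is Lorentz invariant only for $\kappa=1$, in agreement with Result 3.

All the constraints and changes of variables used above are linear, whatever $F$ may be. They therefore also identify the canonical commutation relations. For quadratic $F$ the indistinguishable models have the same Fock space and the same Hamiltonian operator. For general $F$ they have the same function (\ref{HR}) of the same canonical pair. Their quantum theories then agree for any common cutoff and operator ordering of $(C,E)$.

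\section{Gauge invariant reformulation}
We now reverse the construction. Consider a gauged chiral form with the Faddeevian Gauss law and an arbitrary density ${\cal K}$, without assuming minimal coupling or positivity:
\begin{equation}
{\cal L}=\dot\phi\cdot\D\phi-eA_0\cdot\D\phi+\tfrac12(\dot A-\D A_0)^2-\tfrac12B^2-{\cal K}(\sqrt2\,\D\phi,\,A). \label{LK}
\end{equation}
This has the form (\ref{LC}) for exactly one density, namely
\begin{equation}
F(X,Y)={\cal K}(X-Y,\,-Y/q). \label{FK}
\end{equation}
By (\ref{TEST}), the model (\ref{LK}) is Poincar\'e invariant if and only if this $F$ satisfies (\ref{LOR}). The proof of Result 2 does not use positivity. So (\ref{LK}) is the gauge $J_-=0$ of the first class system
\begin{equation}
G_1=\D E-e\D\phi\approx0,\qquad {\cal H}=\tfrac12(E^2+B^2)+{\cal K}\Big(J_+-J_-,\,A-\frac{J_-}{q}\Big). \label{UNF}
\end{equation}
This is the vector model of the matter (\ref{FK}). Equation (\ref{UNF}) is the Mitra-Rajaraman reformulation \cite{MR} in closed form, and it needs no new fields. For (\ref{GMM}) it is the vector Schwinger model found in \cite{RYA,AR}. Replacing $J_-$ by $-J_-$ in $G_1$ and ${\cal H}$ gives a second reformulation, the axial-vector model of the dual matter $F(J_+,-J_-)$.

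\result{5}{In every even dimension, (\ref{FK}) is a one-to-one correspondence between the Poincar\'e invariant models (\ref{LK}) and the densities satisfying (\ref{LOR}). Each such model is the vector model of $F$, and also the axial-vector model of its dual, in the gauge $J_-=0$.}

Result 5 gives interacting models even in two dimensions, where an ungauged chiral boson has no Lorentz invariant self-interaction of this type. The Born-Infeld scalar has the Hamiltonian $\sqrt{(T+\pi^2)(T+\phi'^2)}-T$. The product of its derivatives with respect to $\pi$ and $\phi'$ is $\pi\phi'$, which is the condition (\ref{LOR}). Hence
\begin{equation}
{\cal L}=\dot\phi\phi'-eA_0\phi'+\tfrac12(\dot A_1-A_0')^2+T-\sqrt{\big(T+\phi'^2\big)\big(T+(\phi'-eA_1)^2\big)}
\end{equation}
is a Poincar\'e invariant gauged chiral boson with nonnegative energy. It reduces to (\ref{GMM}) as $T\to\infty$.

\section{Discussion and Conclusions}
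We have determined when the vector, axial-vector and Faddeevian chiral gaugings of $p$-form matter become indistinguishable under the chiral constraint. This happens exactly when the two chiralities do not interact with each other and the Hamiltonian of the removed one is even. In two dimensions the example of \cite{AR} and its multi-flavour copies are the only ones. In four and six dimensions there are families depending on two arbitrary functions. The models with intermediate charge ratio join the other three exactly when the removed chirality is free.

The reason for the coincidence can be read from (\ref{SURF}). In the vector and axial-vector models the constraint removes no physical field. It fixes the gauge so that the antichiral current is represented by the gauge field, $Y=-qA$, and the energy of that current appears as the term $h_-(-qA)$. In the chiral model the anomaly gives the gauge field the brackets of an antichiral current, and Poincar\'e invariance requires the counterterm to be a chiral Hamiltonian for it. The constraint then removes only a spectator. Mitra's mass term has no free parameter because a chiral Hamiltonian in two dimensions has none.

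Our classification concerns smooth densities without derivatives of the field strengths, the Gauss law $G_s$, and rapidly decreasing fields in flat space. It compares models in the same variables, as in \cite{AR}, and does not address equivalence under arbitrary field redefinitions. For interacting matter, Poincar\'e invariance has been established for the Dirac brackets of the bosonic action. The quantum equivalence holds in the regularized sense of Sec.~IV, and we make no claim about a continuum limit. Compact spatial sections, where flux sectors can distinguish models with the same local dynamics, would need a separate study.

\end{document}
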